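\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\CO}{\mathcal O}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\toric}{\mathbb{TV}}
\newcommand{\gH}{\operatorname{H}}
\newcommand{\tH}{\widetilde{\operatorname{H}}{}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spann}{span}

\begin{document}

\title{Universal toric extensions via convexity}
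\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Altmann, Flatt and Hille built the universal equivariant extension of two nef
toric line bundles $\CO_X(\Delta^-)$ and $\CO_X(\Delta^+)$ from the connected
components of $\Delta^-\setminus\Delta^+$. We give a short, self-contained
proof of their theorem, which changes neither the fan nor the lattice and
rests on the connectedness of convex sets.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Reading Off Extensions}
Let $\Delta^+$ and $\Delta^-$ be lattice polyhedra representing nef line
bundles on a toric variety $X$ over $\C$. By \cite[Thm.~III.6]{ABKW}, see also
\cite{AP}, the equivariant extensions of these bundles form the vector space
\begin{equation}\label{eq:formula}
\Ext^1\big(\CO_X(\Delta^-),\CO_X(\Delta^+)\big)_0
=\tH^0(\Delta^-\setminus\Delta^+).
\end{equation}
Altmann, Flatt and Hille \cite{AFH} turned this formula into a construction.
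Let $C_0,\dots,C_n$ be the connected components of
$\Delta^-\setminus\Delta^+$, and put
$\nabla_i\coloneqq C_i\cup(\Delta^+\cap\Delta^-)$. For
$\Delta^+\subseteq\Delta^-$, their theorem says that
\[
0\to\CO_X(\Delta^+)^n\to\textstyle\bigoplus_{i=0}^n\CO_X(\nabla_i)
\to\CO_X(\Delta^-)\to0
\]
is exact, has class $([C_1],\dots,[C_n])$, and is the universal equivariant
extension. In general one starts from $\Delta^+\cap\Delta^-$ and takes a
pushout. This intersection need not be a lattice polyhedron, so in \cite{AFH}
the construction is carried out after refining the lattice and the fan, and
the result is brought back to $X$.

We prove the whole statement, together with \eqref{eq:formula}, directly on
$X$; see Theorem~\ref{thm:main}. The starting point is that \emph{every}
subset of $M_\R$ defines a sheaf on $X$. After that, the proof consists of
three uses of the fact that convex sets are connected. The first gives
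exactness (Proposition~\ref{prop:exact}). The other two compute $\Ext^1$
(Lemma~\ref{lem:caps} and Proposition~\ref{prop:ext}).

\subsection{A Triangle and a Segment}\label{subsec:example}
We borrow an example from \cite[(4.2.1)]{AFH}. Let $X$ be the singular complete
surface with ray generators $(1,0)$, $(0,1)$, $(-2,-1)$, $(0,-1)$, and let
\[
\Delta^-=\conv\{(0,-1),(1,-1),(0,1)\},\qquad
\Delta^+=\conv\{(0,0),(1,0)\}.
\]
\begin{center}
\begin{tikzpicture}[scale=1.4]
\draw[gray!40] (-0.3,-1.3) grid (1.3,1.3);
\fill[green!20] (0,0)--(0.5,0)--(0,1)--cycle;
\fill[yellow!35] (0,0)--(0.5,0)--(1,-1)--(0,-1)--cycle;
\draw[thick] (0,-1)--(1,-1)--(0,1)--cycle;
\draw[very thick,blue] (0,0)--(1,0);
\draw[thick,red] (0,0) circle (2pt);
\node at (0.19,0.22) {\scriptsize $C_0$};
\node at (0.37,-0.55) {\scriptsize $C_1$};
\node[blue] at (1.35,0.12) {$\Delta^+$};
\node at (-0.4,0.7) {$\Delta^-$};
\end{tikzpicture}
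\end{center}
The two polytopes $\nabla_0$ and $\nabla_1$ have the non-integral vertex
$(\frac12,0)$. We ignore this. On the chart belonging to the positive
quadrant, we declare $\chi^m$ to be a section of $\CO_X(\nabla_i)$ if
$\nabla_i$ meets the lower left quadrant with apex $m$. The part of $\Delta^-$
inside that quadrant is convex. So it is empty, as for $m=(-1,0)$, or it meets
$\Delta^+$, as for $m=(0,0)$, or it lies in a single component, as for
$m=(0,-1)$. In each of the three cases the degree $m$ part of
\[
0\to\CO_X(\Delta^+\cap\Delta^-)\to\CO_X(\nabla_0)\oplus\CO_X(\nabla_1)
\to\CO_X(\Delta^-)\to0
\]
is visibly exact. The general proof of exactness is no longer than this.

\subsection{Earlier Proofs}
In \cite{AFH}, exactness comes from a Koszul complex, which is localized one
ray at a time and then truncated. A triangulation shows that the $\nabla_i$
are lattice polyhedra, and the extension class is followed through a
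refinement, a pushout and a finite covering. Altmann, Hochenegger and Witt
\cite[\S5]{AHW} gave a second construction, for smooth projective $X$, based
on their theory of Weil decorations and on intersections of virtual polytopes.
Both papers take \eqref{eq:formula} as an input. Sanchez \cite{San} obtains
\eqref{eq:formula} and the exactness of the Koszul complexes for projective
$X$ from the coherent-constructible correspondence. None of these tools or
results is used below, and $X$ need not be smooth or complete.

Several ideas do come from earlier work. The construction is that of
\cite{AFH}. The sets $S(\sigma)$ and Lemma~\ref{lem:caps} are from
\cite[(3.3)]{AP}. Using convexity in both $M_\R$ and $N_\R$, as we do in
Proposition~\ref{prop:ext}, is an elementary form of the incidence argument
in \cite[Lemma~III.5]{ABKW}. For two components,
Proposition~\ref{prop:exact} is a version of the classical identity
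$(A\cap B)+C=(A+C)\cap(B+C)$ for convex bodies with $A\cup B$ convex, see
\cite[\S3.1]{Sch}. For Theorem~\ref{thm:main}(iii) compare
\cite[Lemma~5.1]{AHW}. What we contribute is the shorter proof.

\section{Polyhedra and Line Bundles}

We follow the notation of \cite{AFH} and refer to \cite{CLS} for the standard
facts in this section. Let $M$ and $N$ be dual lattices, and let $\Sigma$ be a
fan in $N_\R$ whose support $|\Sigma|$ is convex and full-dimensional. The
variety $X=\toric(\Sigma)$ has the affine charts
$U_\gamma=\Spec\C[\gamma^\vee\cap M]$, $\gamma\in\Sigma$, and the torus
$j\colon T\hookrightarrow X$. The letters $\sigma$ and $\tau$ always denote
\emph{maximal} cones.

Let $\Pol^+(\Sigma)$ be the set of lattice polyhedra with tail cone
$|\Sigma|^\vee$ whose normal fan is refined by $\Sigma$. For
$\Delta\in\Pol^+(\Sigma)$ and each $\sigma$, there is a vertex $m_\sigma$ of
$\Delta$ minimizing all $v\in\sigma$. We have
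\[
\Delta+\gamma^\vee=m_\sigma+\gamma^\vee\ \text{ for every face $\gamma$ of
$\sigma$},
\qquad
\Delta=\textstyle\bigcap_\sigma(m_\sigma+\sigma^\vee).
\]
The nef line bundle $\CO_X(\Delta)\subseteq j_*\CO_T$ is generated on
$U_\sigma$ by $\chi^{m_\sigma}$. From now on we fix
$\Delta^+,\Delta^-\in\Pol^+(\Sigma)$, with vertices $m_\sigma^+$ and
$m_\sigma^-$.

\section{From Subsets to Exact Sequences}

\subsection{The Sheaf of a Subset}
\begin{definition}\label{def:sheaf}
For any subset $A\subseteq M_\R$, define $\CO_X(A)\subseteq j_*\CO_T$ by
\[
\Gamma\big(U_\gamma,\CO_X(A)\big)\coloneqq
\spann_\C\{\chi^m\mid m\in(A+\gamma^\vee)\cap M\},\qquad\gamma\in\Sigma.
\]
\end{definition}
These modules glue to an equivariant quasi-coherent sheaf. Indeed, a face of
$\gamma$ has the form $\gamma\cap u^\perp$ with $u\in\gamma^\vee\cap M$. Its
dual is $\gamma^\vee-\N u$, so passing to this face amounts to inverting
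$\chi^u$. For $A\in\Pol^+(\Sigma)$ we recover the usual line bundle, and
$A\subseteq B$ implies $\CO_X(A)\subseteq\CO_X(B)$.

\subsection{The Inclusion/Exclusion Sequence}
Assume $\Delta^-\not\subseteq\Delta^+$, and let $C_i$ and $\nabla_i$,
$0\le i\le n$, be as in the introduction. (There are finitely many components
by Lemma~\ref{lem:caps} below.) Let $e_0,\dots,e_n$ be the standard basis of
$\C^{n+1}$, and let $K$ be the kernel of the sum of the coordinates. We
identify $K$ with $\C^n$ through the basis $e_1-e_0,\dots,e_n-e_0$. Combining
the maps $K\to\C^{n+1}\to\C$ with the inclusions
$\Delta^+\cap\Delta^-\subseteq\nabla_i\subseteq\Delta^-$ gives an equivariant
complex
\begin{equation}\label{eq:inex}
0\to\CO_X(\Delta^+\cap\Delta^-)^n\to
\textstyle\bigoplus_{i=0}^n\CO_X(\nabla_i)\,e_i\to\CO_X(\Delta^-)\to0.
\end{equation}

\begin{proposition}\label{prop:exact}
The complex \eqref{eq:inex} is exact.
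\end{proposition}

\begin{proof}
Take sections over $U_\sigma$ in degree $m\in M$, and consider the convex set
\[
W\coloneqq\Delta^-\cap(m-\sigma^\vee).
\]
For $A\subseteq\Delta^-$, the sheaf $\CO_X(A)$ contributes $\C$ if $A$ meets
$W$, and $0$ otherwise. If $W$ is empty, all terms vanish. If $W$ meets
$\Delta^+$, we get $0\to K\to\C^{n+1}\to\C\to0$. In the remaining case, $W$ is
a non-empty connected subset of $\Delta^-\setminus\Delta^+$. It lies in
exactly one $C_i$, and we get $0\to0\to\C e_i\to\C\to0$. All three sequences
are exact.
\end{proof}

\section{Computing $\Ext^1$}

\subsection{Separating Points from $\Delta^+$}
Say that $v\in|\Sigma|$ \emph{separates} $x\in\Delta^-$ if
$\langle x,v\rangle<\min\langle\Delta^+,v\rangle$. For fixed $v$, this is a
convex condition on $x$. For fixed $x$, it is a convex condition on $v$,
because $\min\langle\Delta^+,\cdot\,\rangle$ is concave. For
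$\gamma\in\Sigma$ put
\[
S(\gamma)\coloneqq\Delta^-\setminus(\Delta^++\gamma^\vee)
=\{x\in\Delta^-\mid\text{some $v\in\gamma$ separates $x$}\}.
\]

\begin{lemma}\label{lem:caps}
The sets $S(\sigma)$ form an open covering of $\Delta^-\setminus\Delta^+$.
Each non-empty $S(\sigma)$ is connected and contains $m_\sigma^-$.
\end{lemma}

\begin{proof}
The first claim holds since $\Delta^+=\bigcap_\sigma(\Delta^++\sigma^\vee)$.
The points separated by a given $v\in\sigma$ form a convex set. If it is not
empty, it contains $m_\sigma^-$, where $v$ attains its minimum on $\Delta^-$.
And $S(\sigma)$ is the union of these sets.
\end{proof}

In particular the $C_i$ are open and finite in number. The space
$\tH^0(\Delta^-\setminus\Delta^+)$ consists of the locally constant functions
modulo constants. Writing $[C_i]$ for the class of the indicator function of
$C_i$, it has the basis $[C_1],\dots,[C_n]$.

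\subsection{Cocycles and Components}
Put $\CL\coloneqq\CO_X(\Delta^+)\otimes\CO_X(\Delta^-)^{-1}\subseteq j_*\CO_T$
and
\[
E\coloneqq\Ext^1\big(\CO_X(\Delta^-),\CO_X(\Delta^+)\big)_0=\gH^1(X,\CL)_0.
\]
We compute $E$ with the \v Cech complex of the affine covering
$\{U_\sigma\}$. As usual, an extension with splittings $s_\sigma$ on the
$U_\sigma$ is represented by the cocycle $(s_\tau-s_\sigma)_{\sigma,\tau}$.
The function $1$ is a section of $\CL$ over $U_\gamma$ if and only if
$\Delta^-\subseteq\Delta^++\gamma^\vee$. Thus
\begin{equation}\label{eq:local}
\Gamma(U_\gamma,\CL)_0=
\begin{cases}\C&\text{if }S(\gamma)=\emptyset,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Given a locally constant function $f$ on $\Delta^-\setminus\Delta^+$, let
$a_\sigma$ be its value on the connected set $S(\sigma)$. If $S(\sigma)$ is
empty, choose $a_\sigma\in\C$ arbitrarily. Since
$S(\sigma\cap\tau)\subseteq S(\sigma)\cap S(\tau)$, we have
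\begin{equation}\label{eq:glue}
a_\sigma=a_\tau\quad\text{whenever }S(\sigma\cap\tau)\neq\emptyset.
\end{equation}
So $(a_\tau-a_\sigma)_{\sigma,\tau}$ is a cocycle of $\CL$ in degree $0$. By
\eqref{eq:local}, the arbitrary choices change it only by a coboundary. Call
its class $\Phi(f)\in E$.

\begin{proposition}\label{prop:ext}
The linear map $\Phi$ induces an isomorphism
$\tH^0(\Delta^-\setminus\Delta^+)\to E$.
\end{proposition}

\begin{proof}
By \eqref{eq:local}, $(a_\tau-a_\sigma)$ is a coboundary if and only if
$a_\sigma$ is the same number for all $\sigma$ with $S(\sigma)\neq\emptyset$.
Hence the kernel of $\Phi$ consists of the constant functions.

Now let $(c_{\sigma\tau})$ be any cocycle in degree $0$. Fix a maximal cone
$\sigma_0$ and put $a_\sigma\coloneqq c_{\sigma_0\sigma}\in\C$. Then
$c_{\sigma\tau}=a_\tau-a_\sigma$, and \eqref{eq:glue} holds by
\eqref{eq:local}. For $x\in\Delta^-\setminus\Delta^+$, let
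$Y\subseteq|\Sigma|$ be the convex set of all $v$ separating $x$. It meets a
cone $\gamma$ if and only if $x\in S(\gamma)$. The finitely many sets
$Y\cap\sigma$ are closed in $Y$ and cover it. If $Y\cap\sigma$ meets
$Y\cap\tau$, then $x\in S(\sigma\cap\tau)$, and so $a_\sigma=a_\tau$. As $Y$
is connected, $a_\sigma$ is therefore the same for all $\sigma$ with
$x\in S(\sigma)$. Call this number $f(x)$. The function $f$ equals $a_\sigma$
on the open set $S(\sigma)$. So it is locally constant, and $\Phi(f)$ is the
class of $(c_{\sigma\tau})$.
\end{proof}

\begin{remark}
The recipe for $\Phi$ is the snake lemma applied to the \v Cech complexes of
$0\to\gH^0(\Delta^-,S(\gamma))\to\gH^0(\Delta^-)\to\gH^0(S(\gamma))\to0$.
Hence $\Phi$ is exactly the identification used in
\cite[proof of Thm.~15]{AFH}. The set $Y$ is needed because the inclusion
$S(\sigma\cap\tau)\subseteq S(\sigma)\cap S(\tau)$ can be strict, for instance
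for $\Delta^+=\{0\}$, $\Delta^-=[-1,1]^2$ and two opposite quadrants.
\end{remark}

\subsection{Universality}
An equivariant extension of $\CO_X(\Delta^-)$ by
$E^\vee\otimes\CO_X(\Delta^+)$ is \emph{universal} if, for every $t\in E$, its
pushout along $t\colon E^\vee\to\C$ has class $t$. If
$\Delta^-\subseteq\Delta^+$, then $E=0$ by Proposition~\ref{prop:ext}, and
there is nothing to construct. Otherwise, we push the exact sequence
\eqref{eq:inex} out along
$\CO_X(\Delta^+\cap\Delta^-)^n\subseteq\CO_X(\Delta^+)^n$ and obtain
\begin{equation}\label{eq:univ}
0\to\CO_X(\Delta^+)^n\to\CH\to\CO_X(\Delta^-)\to0.
\end{equation}
For $\Delta^+\subseteq\Delta^-$, this is \eqref{eq:inex} itself. The following
statement comprises Theorems~15, 16 and 19, Propositions~13, 20 and 24, and
Corollaries~17 and 25 of \cite{AFH}; see also
Subsection~(\ref{subsec:compare}).

\begin{theorem}\label{thm:main}
Let $\Delta^+,\Delta^-\in\Pol^+(\Sigma)$, and let $C_0,\dots,C_n$ be the
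connected components of $\Delta^-\setminus\Delta^+\neq\emptyset$. Identify
$\tH^0(\Delta^-\setminus\Delta^+)$ with $E$ via $\Phi$.
\begin{enumerate}
\item[(i)] The class of \eqref{eq:univ} in $E^n$ is $([C_1],\dots,[C_n])$. In
particular, its pushouts along the $n$ projections
$\CO_X(\Delta^+)^n\to\CO_X(\Delta^+)$ form a basis of $E$.
\item[(ii)] Sequence \eqref{eq:univ} is the universal equivariant extension.
\item[(iii)] If $\Delta^+\cap\Delta^-\in\Pol^+(\Sigma)$, then all $\nabla_i$
belong to $\Pol^+(\Sigma)$. In particular, for $\Delta^+\subseteq\Delta^-$,
the sheaf $\CH=\bigoplus_i\CO_X(\nabla_i)$ is a sum of nef line bundles on $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
For each $\sigma$, choose an index $i(\sigma)$ with
$m_\sigma^-\in\nabla_{i(\sigma)}$. By Lemma~\ref{lem:caps},
\begin{equation}\label{eq:index}
S(\sigma)\subseteq C_{i(\sigma)}.
\end{equation}

(i) On $U_\sigma$, the sheaf $\CO_X(\nabla_{i(\sigma)})$ contains the
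generator $\chi^{m_\sigma^-}$ of $\CO_X(\Delta^-)$. So $g\mapsto
g\,e_{i(\sigma)}$ splits \eqref{eq:inex} over $U_\sigma$, and hence also
\eqref{eq:univ}. The resulting cocycle is
$(e_{i(\tau)}-e_{i(\sigma)})_{\sigma,\tau}$. Its $k$-th coordinate in the
basis $e_1-e_0,\dots,e_n-e_0$ is $\delta_{k,i(\tau)}-\delta_{k,i(\sigma)}$. By
\eqref{eq:index}, the indicator function of $C_k$ takes the value
$\delta_{k,i(\sigma)}$ on $S(\sigma)$. Thus the $k$-th coordinate represents
$[C_k]$.

(ii) Identify $E^\vee$ with $\C^n$ by means of the basis $[C_1],\dots,[C_n]$
of $E$. Then $t=\sum_kt_k[C_k]$ is the linear form $(t_1,\dots,t_n)$. By (i),
the pushout along it has class $\sum_kt_k[C_k]=t$.

(iii) Replacing $\Delta^+$ by $\Delta^+\cap\Delta^-$ does not affect the $C_i$
or the $\nabla_i$, so assume $\Delta^+\subseteq\Delta^-$. Fix $i$. Put
$r_\sigma\coloneqq m_\sigma^-$ if $i(\sigma)=i$, and
$r_\sigma\coloneqq m_\sigma^+$ otherwise. These are lattice points of
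$\nabla_i$, and $\Delta^-\setminus(r_\sigma+\sigma^\vee)$ is empty in the
first case and equals $S(\sigma)$ in the second. By \eqref{eq:index} and
Lemma~\ref{lem:caps}, the $S(\sigma)$ with $i(\sigma)\neq i$ have union
$\bigcup_{k\neq i}C_k$. Since $\bigcap_\sigma(r_\sigma+\sigma^\vee)$ is
contained in $\bigcap_\sigma(\Delta^-+\sigma^\vee)=\Delta^-$, we conclude that
\[
\textstyle\bigcap_\sigma(r_\sigma+\sigma^\vee)
=\Delta^-\setminus\bigcup_{k\neq i}C_k=\nabla_i.
\]
So $\nabla_i$ is a polyhedron with tail cone $|\Sigma|^\vee$, on which all
$v\in\sigma$ attain their minimum at the lattice point $r_\sigma$. This means
that $\nabla_i\in\Pol^+(\Sigma)$.
\end{proof}

\subsection{Comparing with the Original Construction}\label{subsec:compare}
The proof is now complete. We add a check that \eqref{eq:univ} is the sequence
built in \cite[(4.2)]{AFH}. We may assume $\Delta^+\cap\Delta^-\neq\emptyset$,
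since otherwise $n=0$. There one chooses a lattice $\widetilde M\supseteq M$
of finite index and a refinement $\Sigma'$ of $\Sigma$, for which
$\Delta^+\cap\Delta^-$ and the $\nabla_i$ are compatible lattice polyhedra.
This gives a toric morphism $p\colon X'\to X$. One forms \eqref{eq:inex} and
its pushout $\CH'$ on $X'$, and applies the left exact functor
$F\coloneqq(\text{$M$-graded part of }p_*)$.

Let $A$ be a lattice polyhedron for $\widetilde M$ that is compatible with
$\Sigma'$. Then $\chi^m$ is a section of $\CO_{X'}(A)$ over $p^{-1}(U_\sigma)$
if and only if $\langle m,v\rangle\geq\min\langle A,v\rangle$ for all
$v\in\sigma$, that is, $m\in A+\sigma^\vee$. Hence $F(\CO_{X'}(A))=\CO_X(A)$.
So $F$ turns the pushout diagram on $X'$ into a map from \eqref{eq:inex} to
the exact sequence
\[
0\to\CO_X(\Delta^+)^n\to F(\CH')\to\CO_X(\Delta^-),
\]
which is the inclusion on the left and the identity on the right. The last
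arrow is onto by Proposition~\ref{prop:exact}. Therefore this sequence is the
pushout \eqref{eq:univ}.

\begin{remark}
We did not need the Koszul complex of \cite[Thm.~12]{AFH}, but the set $W$
explains its exactness as well. Let finitely many polyhedra $\nabla_i$ have a
convex union $\nabla$, and form the Koszul complex with terms
$\CO_X(\bigcap_{i\in I}\nabla_i)$, where $I=\emptyset$ stands for $\nabla$.
Put $W=\nabla\cap(m-\sigma^\vee)$. Over $U_\sigma$ and in degree $m$, the
complex is zero if $W=\emptyset$. Otherwise it is the augmented chain complex
of the nerve of the covering $\{W\cap\nabla_i\}$ of $W$. Intersecting with a
large cube preserves the nerve. The nerve of a finite family of polytopes is
homotopy equivalent to their union \cite[Thm.~10.6]{Bj}, which here is convex.
\end{remark}

\section{Writing Down the Klyachko Filtrations}

The splittings from the proof of Theorem~\ref{thm:main} also describe $\CH$
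explicitly. As a subsheaf of $\C^{n+1}\otimes j_*\CO_T$, it is given by
\[
\CH|_{U_\sigma}=\big(K\otimes\chi^{m_\sigma^+}\CO_{U_\sigma}\big)\oplus
\big(e_{i(\sigma)}\otimes\chi^{m_\sigma^-}\CO_{U_\sigma}\big).
\]
Let $\rho$ be a ray of $\sigma$ with primitive generator $v_\rho$, and put
$\lambda_\rho^\pm\coloneqq-\min\langle\Delta^\pm,v_\rho\rangle$. Klyachko's
filtration \cite{Kly} of $\C^{n+1}$ is defined by the rule that
$e\otimes\chi^m$ is a section of $\CH$ over $U_\rho$ if and only if
$e\in H_\rho^{-\langle m,v_\rho\rangle}$. We read off
\[
H_\rho^\ell=
\left\{\begin{array}{cl}K&\text{if }\ell\le\lambda_\rho^+\\
0&\text{otherwise}\end{array}\right\}
\oplus
\left\{\begin{array}{cl}\C e_{i(\sigma)}&\text{if }\ell\le\lambda_\rho^-\\
0&\text{otherwise}\end{array}\right\}.
\]
This closed formula replaces the stretching and squishing of filtrations in
\cite[\S5]{AFH}. For smooth projective $X$, the same information is encoded in
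the Weil decoration found in \cite{AHW}.

\begin{example}
In Subsection~(\ref{subsec:example}), the rays $(1,0)$, $(0,1)$, $(-2,-1)$,
$(0,-1)$ have $(\lambda_\rho^+,\lambda_\rho^-)=(0,0)$, $(0,1)$, $(2,1)$,
$(0,1)$, respectively. The first filtration drops directly from $\C^2$ to $0$.
The other three pass through the lines $\C e_1$ at $\ell=1$, $\C(e_1-e_0)$ at
$\ell=2$, and $\C e_0$ at $\ell=1$. This agrees with the corresponding rows of
the table at the end of \cite{AFH}.
\end{example}

\end{document}
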